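\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\class}{\operatorname{class}}

\begin{document}

\title{Gropes and Whitney towers without splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schneiderman proved that curves in the boundary of a 4--manifold bound disjoint embedded gropes of class $n$ with null-homotopic tips exactly when they bound a Whitney tower of order $n-1$. We give a simpler proof, based on a reversible local move that exchanges a capped torus for a disk pierced by Whitney disks. The move allows any number of sheets through the caps and acts on trees as the distributive law, so neither the gropes nor the towers have to be split. The proof also gives the refined form of the theorem, in which trees are preserved and their roots are prescribed.
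\end{abstract}

\maketitle

\section{Introduction}

There are two standard substitutes for an embedded disk in a 4--manifold. A \emph{grope} stays embedded but has genus, and carries further surfaces on its handles. A \emph{Whitney tower} starts from a disk with double points, and carries layers of Whitney disks. Their depths are measured by \emph{class} and \emph{order} respectively, and Schneiderman showed that the two measures agree up to a shift.

\begin{thm}[{\cite[Theorem 1]{S}}]\label{main}
Let $\gamma_i$ be disjoint embedded circles in the boundary of a 4--manifold $X$, and let $n\geq1$. These conditions are equivalent:
\begin{enumerate}
\item There are disjoint properly embedded gropes $g_i\subset X$ of class $n$, with $\partial g_i=\gamma_i$, whose tips are null-homotopic in $X$.
\item There are properly immersed disks $D_i$ in $X$, with $\partial D_i=\gamma_i$, which support a Whitney tower of order $n-1$.
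\end{enumerate}
\end{thm}

This paper gives a simpler proof. As in \cite{S}, the tower is built in a neighborhood of the capped gropes and conversely, and the disks can be replaced by any compact oriented surfaces.

\subsection*{Trees and the distributive law}
The full result of \cite{S} (Theorems 5 and 6 there) adds that both conversions preserve the associated unitrivalent trees, and that the roots of the gropes' trees can be chosen freely. We prove this as Theorems~\ref{tower-to-grope} and~\ref{grope-to-tower}.

The idea is as follows. Suppose that sheets $I_k$ cross one cap of a capped torus and sheets $J_l$ cross the other. Push all the $I_k$ through all the $J_l$. This frees the first cap, and surgery on it turns the torus into an embedded disk. The disk meets nothing but the Whitney disks of the finger moves, and meets each of them once. When rooted trees are written as brackets, this \emph{exchange move} reads
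\begin{equation}\label{distrib}
\Bigl(\sum_k I_k\,,\ \sum_l J_l\Bigr)=\sum_{k,l}\,(I_k,J_l).
\end{equation}
The new disk is an embedded cap with nothing attached to its interior, so the move can be repeated at once on the stage below. This converts a capped grope into a Whitney tower. For the converse, we push the unpaired intersections of a tower to the chosen roots and then run the same move backwards.

\subsection*{Earlier work}
The proof in \cite{S} first splits the tower into subtowers with one unpaired point each, or splits the grope by Krushkal's method \cite{Kr}. It then passes through gropes whose caps support split subtowers. It uses tubing in one direction and surgery in the other, and in both directions these alternate with Whitney moves that rearrange the subtowers. The accounts in \cite[Section 3]{CK} and \cite[Section 4.3]{ST} follow the same plan. Here both splitting procedures and the subtowers are gone. One direction uses the exchange move alone, and the other needs in addition only the finger move of Lemma~\ref{rooting}.

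Several ingredients are borrowed. The trees, and the idea of passing through objects that are part grope and part tower, come from \cite{S}. Lemma~\ref{rooting} is a version of \cite[Lemma 3.6]{S} for towers that are not split, and is proved here directly. The exchange move is a variant of Freedman and Quinn's contraction and push-off \cite[2.3]{FQ} in which the Whitney disks are retained. With one sheet through each cap, it has the effect of Schneiderman's surgery followed by his Whitney move, and its cross-section is the familiar relation between a capped torus and a crossing change (compare \cite{CT}). Its inverse is close to the Clifford torus construction of \cite{KT}, which \cite{S} suggests as an alternative for one step. What is added here is the form \eqref{distrib} of the move, with any number of sheets, and an induction in which no Whitney disk is ever attached to a cap.

\subsection*{Outline}
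Sections~\ref{gropes} and~\ref{towers} recall gropes and Whitney towers, and the latter contains Lemma~\ref{rooting}. Section~\ref{exchange} describes the exchange move in coordinates. The three theorems are proved in Section~\ref{proofs}.

\subsection*{Conventions}
Manifolds are smooth and oriented, surfaces are compact, intersections are generic, and corners are rounded where needed. A \emph{sheet} is a disk in a surface. Besides general position and tubular neighborhoods we use three elementary facts from \cite{FQ}, each stated where it is needed. No result of \cite{S} is used.

\section{Gropes}\label{gropes}

\subsection{Terminology}
\begin{defi}
A \emph{capped grope} is defined recursively. It is either a disk, called a \emph{cap}, or it consists of a connected surface $S$ with one boundary circle, called a \emph{stage}, and capped gropes $G_j$, $H_j$ attached along a standard symplectic basis of curves $\alpha_j,\beta_j\subset S$. Its \emph{class} is $1$ in the first case and $\min_j(\class G_j+\class H_j)$ in the second. Deleting the interiors of all caps leaves a \emph{grope}, the \emph{body}, whose \emph{tips} are the boundaries of the caps.
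\end{defi}

The pieces attached to $\alpha_j$ and $\beta_j$ are called \emph{dual}. A capped grope is \emph{dyadic} if its stages have genus one. Its class is then its number of caps.

Given a surface $A$, remove some open disks from its interior to get the \emph{0th stage} $A^0$, and glue a capped grope, called a \emph{branch}, to each new boundary circle. The result is an \emph{$A$--like capped grope}. Its class is the least class of a branch, and it is dyadic if its branches are.

We read ``class $n$'' as ``class at least $n$''. The gropes we construct are dyadic, and equality is easily arranged for them. Deleting a top stage lowers the class of a branch by one and leaves a null-homotopic tip, and if there is no branch, a standard one can be added in a small ball.

\subsection{Framings}\label{framings}
A capped grope in $X$ is required to look locally like its standard model in $\mathbb R^3$ along the attaching curves. In particular, dual pieces leave a stage in opposite directions at their common point. All gropes and capped gropes are \emph{framed}: whenever a stage or cap $S'$ is attached along a basis curve of a stage $S$, the push-off of $\partial S'$ in $S$ extends to a nowhere zero normal field on $S'$. This is the intrinsic form of the product thickening condition in \cite[2.4]{S}.

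None of our moves changes the normal Euler number of a bottom surface relative to a framing of its boundary. So any framing condition imposed on the bottom surfaces is preserved too.

\subsection{Brackets}
A \emph{bracket} is an index $i$ or an unordered pair $(I,J)$ of brackets. Its \emph{length} $|I|$ counts its indices with repetition. Brackets correspond to rooted unitrivalent trees with labelled leaves. Joining the roots of $I$ and $J$ to form a single edge gives an unrooted tree $\langle I,J\rangle$, and
\begin{equation}\label{rotate}
\langle K,(I,J)\rangle=\langle (K,I),J\rangle .
\end{equation}
We write disjoint unions of trees as formal sums, and extend both operations bilinearly.

\section{Whitney towers}\label{towers}

\subsection{Whitney disks}\label{wdisks}
A \emph{Whitney disk} $W$ pairing two intersection points of sheets $I$ and $J$ is an immersed bigon with its corners at those points and one boundary arc, or \emph{Whitney arc}, in each sheet. All Whitney disks are \emph{framed}: $W$ has a nowhere zero normal field that is tangent to $I$ along one arc and normal to $J$ along the other.

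An embedded Whitney disk has a standard neighborhood \cite[1.4]{FQ}. This is $M\times[-1,1]^2$, where $M$ is a disk containing proper arcs $a,b$ that cross twice and enclose $W\subset M\times 0$, and the sheets are $a\times[-1,1]\times0$ and $b\times0\times[-1,1]$. Every Whitney disk has this form near a corner.

\subsection{Towers and their trees}
\begin{defi}
A \emph{Whitney tower} $\cW$ on immersed surfaces $A_i$ is obtained by adding finitely many Whitney disks in succession, with disjointly embedded boundaries, each pairing two intersection points of surfaces already present. The \emph{surfaces of $\cW$} are the $A_i$ and the Whitney disks. Their interiors may intersect.
\end{defi}

Give $A_i$ the bracket $i$, and give a Whitney disk the bracket $(I,J)$ if it pairs surfaces with brackets $I$ and $J$. We use the same letter for a sheet and its bracket. A point $p\in I\cap J$ has tree $t(p)=\langle I,J\rangle$ and \emph{order} $|I|+|J|-2$. Let $t(\cW)$ be the sum of the $t(p)$ over the unpaired points. The tower has \emph{order $n-1$} if every unpaired point has order at least $n-1$. (Whitney disks pairing points of order at least $n-1$ can then be discarded if desired.)

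\subsection{Moving unpaired points to the roots}
\begin{lem}\label{rooting}
For each unpaired point $p$ of $\cW$ choose a leaf of $t(p)$, and write $t(p)=\langle i,L\rangle$, where $i$ is the chosen leaf. By making finger moves and adding Whitney disks, all near the Whitney disks of $\cW$, one can replace each $p$ by a single unpaired intersection of $A_i$ with a surface whose bracket is $L$.
\end{lem}

\begin{proof}
If $p$ is not yet of this form, then it lies on a sheet $K$ and on a Whitney disk $W$ pairing sheets $I$ and $J$, named so that the chosen leaf belongs to $J$. The surfaces containing these sheets need not be distinct.

The Whitney arcs inside $W$ are disjoint arcs, so they do not separate it. We can therefore slide a small disk of $K$ along a path in $W$, avoiding all other singularities, until $p$ is close to a corner. There we have coordinates $(u,v,x,y)\in[-2,2]^4$ in which the tower consists of
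\begin{gather*}
I=\{v=y=0\},\qquad J=\{u=x=0\},\\
W=\{u,v\geq0,\ x=y=0\},\qquad K=\{u=v=1\}.
\end{gather*}
A finger move takes $K$ to
\[
K'=\{u=1,\ v=\min(x^2+y^2-1,\,1)\}.
\]
This misses $W$ and $J$, and meets $I$ in the two points $(1,0,\pm1,0)$. Pair them by
\[
W'=\{y=0,\ \ x^2-1\leq v\leq0,\ \ u=2x^2-2v-1\}.
\]
The edge $v=x^2-1$ lies in $K'$, the edge $v=0$ lies in $I$, and the interior misses both sheets. The field $\partial_y$ frames $W'$. On $W'\cap\{x=0\}$ we have $v\leq0$ and $u=-2v-1$. Hence $W'$ is disjoint from $W$, and it meets $J$ transversely in the single point $p'=(0,-\frac12,0,0)$.

So $p$ has been replaced by $p'$, and $t(p')=t(p)$ by \eqref{rotate}. The bracket containing the chosen leaf has shrunk from $(I,J)$ to $J$. Other unpaired points are untouched, and finger moves preserve framings. Repetition proves the lemma.
\end{proof}

\section{Grope--tower pairs and the exchange move}\label{exchange}

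\subsection{Pairs and their trees}
\begin{defi}
A \emph{pair} $(g^c,\cV)$ consists of $A_i$--like capped gropes $g_i^c$ in $X$ and a Whitney tower $\cV$ on their 0th stages, such that:
\begin{enumerate}
\item $\cV$ has no unpaired points;
\item the branches are disjointly embedded and, apart from their boundary circles, meet $\cV$ only in transverse points in the interiors of caps.
\end{enumerate}
\end{defi}

For a cap $c$, let $t(c)$ be the sum, over the points where its interior meets $\cV$, of the brackets of the sheets it meets. For a capped grope $G$ made of a stage with $G_j,H_j$ attached, put
\[
t(G)=\sum_j\bigl(t(G_j),t(H_j)\bigr).
\]
By induction, every bracket in $t(G)$ has length at least $\class G$. Let $t_i$ be the sum of $t(G)$ over the branches $G$ of $g_i^c$.

\subsection{The two extreme cases}\label{extremes}
If $\cV$ has no Whitney disks, a pair is a collection of capped gropes with disjointly embedded bodies, whose caps have disjointly embedded interiors meeting the bodies only in the 0th stages. If they are dyadic and each cap has one intersection point, then $t_i$ has one term for each branch, namely the tree dual to its stages and caps. Thus $t_i$ is the forest called $t(g^c_i)$ in \cite{S}, with each leaf labelled by the 0th stage that its cap meets.

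If instead every branch is a cap, the caps fill the holes in the $A_i^0$, and the pair is a Whitney tower $\cW$ on immersions of the $A_i$. Its unpaired points are the intersection points on the caps, so $t(\cW)=\sum_i\langle i,t_i\rangle$.

\subsection{The model}
Let $Y=\{|x|,|y|\leq4,\ |z|\leq20\}\subset\mathbb R^3$. In $Y$ consider a roof and a solid cylinder,
\[
C=\{z=1-x^2\},\qquad U=\{y^2+(z+2)^2\leq1\}.
\]
Boring a tunnel along $U$ turns the disk $C$ into a punctured torus
\[
T=(C\smallsetminus U)\cup\bigl(\partial U\cap\{z\leq1-x^2\}\bigr),
\]
with dual caps
\[
E=U\cap\{x=0\},\qquad F=\{y=0,\ -1\leq z\leq1-x^2\}.
\]
These are framed by $\partial_x$ and $\partial_y$ respectively.

Let $Q=Y\times[-4,4]$, with fourth coordinate $w$. Choose finite, possibly empty, subsets $\{y_k\}$, $\{x_l\}$, $\{w_m\}$ of $(-1,1)$. We describe two configurations in $Q$ (Figure~\ref{fig}).

The \emph{torus state} consists of the tori $T_m=T\times\{w_m\}$, their caps, and the disjoint sheets
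\[
I_k=\{y=y_k,\ z=-2\},\qquad J_l=\{x=x_l,\ z=0\}.
\]
Each $I_k$ runs through the tunnel and meets each capped torus just once, in $E$. Each $J_l$ runs between the tunnel and the ridge of the roof and meets each capped torus just once, in $F$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62,font=\small]
\begin{scope}
\filldraw[fill=black!12,very thick]
  plot[domain=-1.414:1.414,samples=41] (\x,{1-(\x)*(\x)}) -- cycle;
\draw[very thick] (-2.2,-3.84)--(-2,-3)--(2,-3)--(2.2,-3.84);
\draw[dashed] (0,-3)--(0,-1);
\draw (-3.7,-2)--(3.7,-2);
\fill (-.5,0) circle (3pt); \fill (.5,0) circle (3pt);
\node at (0,-.55) {$F$}; \node at (.45,-2.5) {$E$};
\node at (1.5,.6) {$T_m$}; \node at (3.3,-1.5) {$I_k$};
\end{scope}
\draw[<->] (4.3,-.5)--(5.7,-.5);
\begin{scope}[xshift=10cm]
\draw[very thick] plot[domain=-2.2:2.2,samples=41] (\x,{1-(\x)*(\x)});
\draw[rounded corners] (-3.7,-2)--(-2.8,-2)--(-2.2,2)--(2.2,2)--(2.8,-2)--(3.7,-2);
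\draw[dashed] (-.5,0)--(-.5,2); \draw[dashed] (.5,0)--(.5,2);
\fill (-.5,0) circle (3pt); \fill (.5,0) circle (3pt);
\node at (.5,-.6) {$J_l$}; \node at (1.25,1.35) {$W_{kl}$};
\node at (1.2,-3) {$C_m$}; \node at (3.4,-1.4) {$I'_k$};
\end{scope}
\end{tikzpicture}
\caption{The two states in the plane $y=0$, $w=w_m$, for $y_k=0$. The dots are two sheets $J_l$.}
\label{fig}
\end{figure}

Now lift the $I_k$ over the roof. Take a smooth even function $\varphi$ with $\varphi=2$ on $[0,2]$, $\varphi'<0$ on $(2,3)$ and $\varphi=0$ on $[3,\infty)$. The \emph{Whitney state} consists of the same sheets $J_l$, the disks $C_m=C\times\{w_m\}$, and
\begin{align*}
I'_k&=\{y=y_k,\ z=\varphi(x)\varphi(w)-2\},\\
W_{kl}&=\{x=x_l,\ y=y_k,\ 0\leq z\leq2\varphi(w)-2\}.
\end{align*}
Its intersections can be read from the formulas.

\begin{itemize}
\item[(a)] $I'_k$ meets $J_l$ transversely in the two points where $\varphi(w)=1$, and $W_{kl}$ is a Whitney disk for them, framed by $\partial_x$. The $W_{kl}$ have different values of $(x,y)$, so they are disjoint. They are embedded, and their interiors miss all the sheets $I'_{k'}$ and $J_{l'}$.
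\item[(b)] $C_m$ misses $J_l$, because $1-x_l^2>0$. It also misses $I'_k$: at $w=w_m$ that sheet has height $2$ for $|x|\leq2$, and height at least $-2>1-x^2$ elsewhere.
\item[(c)] $C_m$ meets each $W_{kl}$ transversely in one point, $(x_l,y_k,1-x_l^2,w_m)$.
\end{itemize}

The two states agree near $\partial Q$. The \emph{exchange move} replaces either one by the other. It changes $I_k$ by a regular homotopy. Since $\partial_x$ is not involved in the choice of slice, both $T_m$ and $C_m$ lie in $\{w=w_m\}$ and have the normal field $\partial_w$. Hence the move preserves the relative normal Euler number of every surface passing through $Q$, and so it preserves all framing conditions.

\subsection{Finding the model}
\begin{lem}\label{model}
Let $(g^c,\cV)$ be a pair.
\begin{enumerate}
\item The union of two dual caps has arbitrarily small neighborhoods in which the pair is a torus state with one torus.
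\item A Whitney disk of $\cV$ whose bracket has maximal length has arbitrarily small neighborhoods in which the pair is a Whitney state with one Whitney disk.
\end{enumerate}
\end{lem}

\begin{proof}
Sheets transverse to a disk can be taken to be fibers of its tubular neighborhood. Only their number matters, since diffeomorphisms of the disk rel boundary act transitively on interior point sets of a given size.

(i) Let $T'$ be a punctured torus neighborhood of the two tips in their stage. The inward direction of one cap and the outward direction of the other give a nowhere zero normal field on $T'$ along the tips. It extends over $T'$, which deformation retracts to the tips. Thicken $T'$ along this field and the caps along their framings. This gives a 3--manifold $N$, consisting of $T'\times[-1,1]$ with a 2--handle on each side, attached along the two tips. It has trivial normal bundle in $X$. In $N\times[-4,4]$ the sheets crossing the caps are products of $[-4,4]$ with parallel copies of the cocores.

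The box $Y$, with the lines $I_k\cap Y$ and $J_l\cap Y$, has the same description as $N$. Indeed, cutting $Y$ along $T\cup E\cup F$ leaves one ball on each side of $T$. Each is a collar on its part of $\partial Y$, with the straight half-lines leaving $E$, respectively $F$, among the collar lines. So $Y$ is a regular neighborhood of $T\cup E\cup F$ in which the lines are parallel cocores.

(ii) Call the disk $W$. An intersection of its interior with a surface of $\cV$, including $W$ itself, would be paired by a Whitney disk with a longer bracket. So $W$ is embedded and its interior meets only caps. Near $W$ the pair is therefore the standard neighborhood of \ref{wdisks}, together with some fibers $\{\mathrm{pt}\}\times[-1,1]^2$ over interior points of $W$.

The Whitney state with $\{x_l\}=\{y_k\}=\{0\}$ has this form too. To see it, replace $x$ by $\lambda x$ in the equations of $I'_k$ and the $C_m$, and let $\lambda$ go from $1$ to $0$. By (b) these sheets stay disjoint. They move vertically and are fixed on $\{x=0\}$, which contains $J_l$ and $W_{kl}$, so the motion extends to an isotopy of $Q$ fixing $\{x=0\}$. At $\lambda=0$ we have the standard neighborhood, with $M$ the $(z,w)$--rectangle and $C_m$ the fiber over $(1,w_m)$.
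\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofs}

We first prove the two tree-preserving statements. Each passes from one extreme case of \ref{extremes} to the other by finitely many moves. Every move can be made arbitrarily close to the configuration at hand, so the result lies in any given neighborhood of the original.

\subsection{From Whitney towers to gropes}
\begin{thm}\label{tower-to-grope}
Let $\cW$ be a Whitney tower of order $n-1$ on properly immersed surfaces $A_i$, and choose a leaf of each tree in $t(\cW)$. Every neighborhood of $\cW$ contains dyadic $A_i$--like capped gropes $g_i^c$ of class $n$ with these properties:
\begin{enumerate}
\item The bodies are disjoint and properly embedded. The interiors of the caps are disjointly embedded, and each meets the bodies in exactly one point, which lies in a 0th stage.
\item The 0th stage of $g_i^c$ is obtained from $A_i$ by regular homotopy and deletion of disks, both confined to a neighborhood of the Whitney arcs and intersection points in $A_i$.
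\item The terms of $t_i$ are the trees of $\cW$ whose chosen leaf has label $i$, rooted at that leaf.
\end{enumerate}
\end{thm}

The regular homotopy in (ii) is also present in \cite[Theorem 5]{S}, where it comes from the splitting and the Whitney moves in the proof.

\begin{proof}
Apply Lemma~\ref{rooting}. Each unpaired point now lies on a sheet of some $A_i$ that corresponds to its chosen leaf. Declare a small disk around the point in that sheet to be a cap. What remains of the tower has no unpaired points. We thus have a pair $(g^c,\cV)$ satisfying (iii), in which the branches are dyadic and the interior of each cap meets $\cV$ once. We remove the Whitney disks of $\cV$ one at a time, keeping these properties.

Let $W$ be a Whitney disk whose bracket $(I,J)$ has maximal length. Make the exchange move in the neighborhood given by Lemma~\ref{model}(ii). This removes $W$ and the two points it paired, and creates no intersections within $\cV$. A cap that met $W$ met nothing else, so it becomes a genus one stage with interior disjoint from $\cV$. Its two new caps meet $\cV$ once each, in sheets with brackets $I$ and $J$. Its contribution to $t_i$ is therefore still $(I,J)$.

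When no Whitney disks remain, (i) holds by \ref{extremes}, and (ii) holds by construction. Each tree of $\cW$ has at least $n+1$ leaves, so each branch has at least $n$ caps and hence class at least $n$.
\end{proof}

\subsection{From gropes to Whitney towers}
In the next statement the stages may have any genus, and the caps any number of intersection points. The dyadic case with one point on each cap is \cite[Theorem 6]{S}.

\begin{thm}\label{grope-to-tower}
Let $g_i^c$ be $A_i$--like capped gropes of class $n$ with disjoint properly embedded bodies. Suppose that the interiors of the caps are disjointly embedded and meet the bodies only in the 0th stages. Then every neighborhood of $\bigcup_i g_i^c$ contains a Whitney tower $\cW$ of order $n-1$ with
\[
t(\cW)=\sum_i\langle i,t_i\rangle,
\]
on immersions of the $A_i$ that extend the $A_i^0$ up to regular homotopy rel boundary.
\end{thm}

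\begin{proof}
The $g_i^c$ form a pair with no Whitney disks. We remove the stages of the branches one at a time, keeping the $t_i$ fixed.

Choose a stage $S$ of a branch to which only caps are attached, say dual caps $E_j$ and $F_j$. By Lemma~\ref{model}(i) we can make exchange moves in disjoint neighborhoods of the sets $E_j\cup F_j$. Add the new Whitney disks to $\cV$. By (a), $\cV$ still has no unpaired points. The stage $S$ has become an embedded framed disk $c$, which we regard as a cap, so we again have a pair. By (b) and (c), the interior of $c$ meets each new Whitney disk once and meets nothing else. Thus \eqref{distrib} gives
\[
t(c)=\sum_j\bigl(t(E_j),t(F_j)\bigr),
\]
and the $t_i$ are unchanged.

When every branch is a cap, \ref{extremes} gives a Whitney tower with the stated trees. The brackets in the original $t_i$ have length at least $n$, so all unpaired points have order at least $n-1$.
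\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{main}]
For $n=1$ both conditions say that the $\gamma_i$ are null-homotopic, so let $n\geq2$. Theorem~\ref{tower-to-grope} with $A_i=D_i$ shows that (ii) implies (i), since the caps are null-homotopies of the tips.

Assume (i), and choose generically immersed disks bounded by the tips. A boundary twist \cite[1.3]{FQ} changes the relative Euler number of such a disk by $\pm1$, at the cost of one intersection with the stage to which it is attached. So the disks can be made into framed caps.

Next use pushing down \cite[2.5]{FQ}: if a cap crosses a stage or cap $S'$ that is attached to a stage $S$, then a finger move along an arc in $S'$ to $\partial S'$ replaces that point by two intersections with $S$. The arc can avoid the other intersection points and the basis curves of $S'$, since these do not separate $S'$. Apply this first to all intersections and self-intersections of caps, and then to the stages from the top down. Afterwards the interiors of the caps are disjointly embedded and meet only the bottom stages.

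Take as 0th stages the complements, in the bottom stages, of thin neighborhoods of the sets $\alpha_j\cup\beta_j$. These contain all the intersection points. Theorem~\ref{grope-to-tower}, with each $A_i$ a disk, now gives (ii).
\end{proof}

\begin{thebibliography}{CK}

\bibitem[CK]{CK} J.~C. Cha and T. Kim, \emph{Unknotted gropes, Whitney towers, and doubly slicing knots}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1612.02226.

\bibitem[CT]{CT} J. Conant and P. Teichner, \emph{Grope cobordism of classical knots}, Topology \textbf{43} (2004), 119--156.

\bibitem[FQ]{FQ} M.~H. Freedman and F. Quinn, \emph{Topology of 4--manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[Kr]{Kr} V.~S. Krushkal, \emph{Exponential separation in 4--manifolds}, Geom. Topol. \textbf{4} (2000), 397--405.

\bibitem[KT]{KT} V.~S. Krushkal and P. Teichner, \emph{Alexander duality, gropes and link homotopy}, Geom. Topol. \textbf{1} (1997), 51--69.

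\bibitem[S]{S} R. Schneiderman, \emph{Whitney towers and gropes in 4--manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 4251--4278; arXiv:math/0310303.

\bibitem[ST]{ST} R. Schneiderman and P. Teichner, \emph{Pulling apart 2--spheres in 4--manifolds}, Doc. Math. \textbf{19} (2014); arXiv:1210.5534.

\end{thebibliography}

\end{document}
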